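\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\cat}{{}^\smallfrown}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Renormings of spaces Lipschitz isomorphic to $c_0(\Gamma)$]
{Smooth and polyhedral norms on spaces \\ Lipschitz isomorphic to $c_0(\Gamma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We construct, in ZFC, a Banach space which is Lipschitz isomorphic to $c_0(\cc)$ and has no equivalent twice G\^ateaux differentiable norm. This gives a negative answer to the question whether every space Lipschitz isomorphic to some $c_0(\Gamma)$ has an equivalent $C^\infty$ smooth norm.

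We also show that no equivalent norm on this space is polyhedral or depends locally on finitely many coordinates. The space does have an asymptotically uniformly flat norm and a Fr\'echet differentiable norm, and each of its separable subspaces embeds into $c_0$.
\end{abstract}

\thanks{2020 \textit{Mathematics Subject Classification}. Primary: 46B03, 46B80; Secondary: 46B20, 46B26.}
\thanks{\textit{Key words}: Lipschitz isomorphism, smooth norm, polyhedral norm, asymptotic uniform flatness.}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Godefroy, Kalton, and Lancien \cite{GKL} proved that a Banach space which is Lipschitz isomorphic to $c_0$ is linearly isomorphic to $c_0$. They obtained the same conclusion for $c_0(\Gamma)$ among weakly compactly generated spaces of density less than $\aleph_\omega$. Some such restriction is necessary. The first example was given by Aharoni and Lindenstrauss \cite{AL}, and Deville, Godefroy, and Zizler \cite{DGZ} showed that $C(K)$ is Lipschitz isomorphic to a space $c_0(\Gamma)$ whenever $K$ has finite Cantor--Bendixson height. These spaces can be linearly very far from $c_0(\Gamma)$: the one built by Ciesielski and Pol \cite{CP} has no injective operator into any $c_0(\Gamma)$. Nevertheless, they all retain two characteristic renorming properties of $c_0(\Gamma)$. They have equivalent $C^\infty$ smooth norms (\cite{GPWZ}, \cite{H}) and equivalent polyhedral norms \cite{FPST}. Moreover, it follows from \cite{GKL}, \cite{L1}, and \cite{L2} that every space Lipschitz isomorphic to $c_0(\Gamma)$ has an equivalent Fr\'echet differentiable norm. This leaves the following problem: \emph{if $X$ is Lipschitz isomorphic to $c_0(\Gamma)$, must $X$ have an equivalent $C^\infty$ smooth norm?} We refer to \cite{GLZ} and \cite{GMZ} for the surrounding open questions on the stability of renormings under Lipschitz isomorphisms.

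Our main result solves this problem in the negative, together with its polyhedral counterpart. All spaces are real, and $\cc$ is the cardinality of the continuum. The properties of norms which appear below are recalled in Section \ref{sec:renorm}.

\begin{theorem}\label{main} There is a Banach space $(X,\|\cdot\|)$, Lipschitz isomorphic to $c_0(\cc)$, such that
\begin{enumerate}[(i)]
\item no equivalent norm on $X$ is twice G\^ateaux differentiable,
\item no equivalent norm on $X$ depends locally on finitely many coordinates,
\item no equivalent norm on $X$ is polyhedral.
\end{enumerate}
\end{theorem}

Items $(i)$ and $(ii)$ come from a stronger statement about the same space. Although $X$ has Fr\'echet differentiable norms, no rate of differentiability can be prescribed for them, even if the constants are allowed to depend on the point.

\begin{theorem}\label{smooth} Let $|\cdot|$ be an equivalent norm on $X$ and let $\varrho:(0,\infty)\to[0,\infty)$ satisfy $\lim_{r\to0^+}\varrho(r)/r=0$. Then there is $x\neq0$ with the following property. For every $m\in\nn$, there are $0<r<1/m$ and an $m$-dimensional subspace $H$ of $X$ such that
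$$|x+h|+|x-h|-2|x|>m\varrho(r)\qquad\text{for all }h\in H\text{ with }\|h\|=r.$$
\end{theorem}

Item $(iii)$ is witnessed on a line segment.

\begin{theorem}\label{poly} For every equivalent norm $|\cdot|$ on $X$, there are $x,h\in X$ such that $r\mapsto|x+rh|$ is not piecewise affine on $[0,1]$.
\end{theorem}

A separable space with an asymptotically uniformly flat norm embeds into $c_0$ \cite{GKL}. Our last result shows that this has no non-separable version, even with all spaces $C(K)$ of countable height as targets.

\begin{corollary}\label{flat} The space $X$ has an equivalent asymptotically uniformly flat norm and an equivalent Fr\'echet differentiable norm, and each separable subspace of $X$ embeds into $c_0$. If $K$ is compact and $K^{(\omega_1)}=\varnothing$, then $X$ is not isomorphic to a subspace of $C(K)$.
\end{corollary}

The space $X$ is an infinite tower of twisted sums. Going up one level, a convex function with no singular point is forced to grow at half the previous scale, and the points at which this happens converge to a singular point. The twisting takes place on sets of small weight, which keeps the Lipschitz constants from accumulating along the tower.

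Several ingredients are borrowed. The basic lifting formula is that of \cite{AL} and \cite{DGZ}. The diagonal choice of convergent sequences in Lemma \ref{ladders} is of the kind used in \cite{CP}. The staircase in Proposition \ref{ob1} adapts the idea behind Wells' theorem \cite{W} on smooth functions on $c_0$. The use of Baire type arguments on trees to rule out renormings goes back to Haydon \cite{Ha}.

\section{Branches and ladders}\label{sec:prelim}

We let $\nn=\{1,2,\ldots\}$. For a set $\Lambda$, $\Lambda^{<\nn}$ is the set of finite sequences in $\Lambda$, the empty one included. We write $|\sigma|$ for length, $\sigma|_k$ for the first $k$ terms, $\sigma\cat i$ for a one-term extension, and $\sigma\preceq\tau$ when $\sigma$ is an initial segment of the finite or infinite sequence $\tau$. Spaces of bounded functions carry the supremum norm, $e_p$ is the indicator of a point $p$, and $\supp u=\{u\neq0\}$. Infinite sums of disjointly supported functions are taken pointwise. The three lemmas of this section are proved in Section \ref{sec:tech}.

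\subsection{Rows and weights}

Let $\Sigma=\nn^{<\nn}$ and $T=\Sigma\times\nn\times\nn$. We call $T_\sigma=\{\sigma\}\times\nn\times\nn$ a \emph{page} and $T_{\sigma,n}=\{\sigma\}\times\{n\}\times\nn$ a \emph{row}. The row $T_{\sigma,n}$ has \emph{weight} $1/n$. For any set $D$, let $\mu(D)\in[0,\infty]$ be the sum of the weights of the rows which meet $D$. Then $\mu$ is monotone and countably subadditive.

Let $(G_j)_{j=1}^\infty$ list all finite sets $G\subset T$ which meet each row at most once and satisfy $\mu(G)\leqslant1$. For a bounded function $u$ whose domain contains $T$, define $Ru\in\ell_\infty$ by
$$(Ru)_j=4\sum_{p\in G_j}\mu(\{p\})u(p).$$
The map $R$ is linear, and
\begin{equation}\label{R}
\|Ru\|\leqslant4\min\{1,\mu(\supp u)\}\|u\|.
\end{equation}

Let $Q$ be the countable set of finitely supported functions from $T$ to $\mathbb{Q}\cap[-1,1]$. We say $u\in Q$ is \emph{full} if $(Ru)_j\geqslant2$ for some $j$. A full vector has norm at least $1/2$. Also,
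\begin{equation}\label{full}
\text{if }u\in Q\text{ and }\mu(\{u=1\})\geqslant1/2,\text{ then }u\text{ is full.}
\end{equation}
Indeed, a minimal subset $G$ of $\{u=1\}$ with $\mu(G)\geqslant1/2$ is one of the sets $G_j$.

\subsection{The space of branches}

Let $(q_i)_{i=1}^\infty$ list the finitely supported functions from $\nn\times\nn$ to $\mathbb{Q}\cap[-1,1]$, each at least twice. For $\sigma\in\Sigma$ and $i\in\nn$, let $v_{\sigma\cat i}\in Q$ be the copy of $q_i$ supported in the page $T_\sigma$. Put
$$u_\sigma=\sum_{k=1}^{|\sigma|}v_{\sigma|_k},\qquad B=\Bigl\{\beta\in\nn^\nn:\sum_{k=1}^\infty\mu(\supp v_{\beta|_k})<\infty\Bigr\},\qquad\Omega=T\sqcup B.$$
The summands of $u_\sigma$ lie in different pages, so $u_\sigma\in Q$. Since the zero function is listed twice, $|B|=\cc$. For $\beta\in B$ and $k\geqslant0$, let
$$b^k_\beta=e_\beta+\sum_{l>k}v_{\beta|_l}\in\ell_\infty(\Omega).$$
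Then $\|b^k_\beta\|=1$, $b^0_\beta=u_{\beta|_k}+b^k_\beta$, and $\lim_k\mu(\supp b^k_\beta)=0$. If we set
$$\Omega_\sigma=\{\beta\in B:\sigma\preceq\beta\}\cup\bigcup_{\tau\succeq\sigma}T_\tau,$$
then $\supp b^k_\beta\subset\Omega_{\beta|_k}$, and incomparable sequences $\sigma$ give disjoint sets $\Omega_\sigma$. For $\beta\neq\beta'$, the supports of $b^0_\beta$ and $b^0_{\beta'}$ meet in a finite subset of $T$.

Let $E_0$ be the linear span of $\{e_p:p\in T\}\cup\{b^0_\beta:\beta\in B\}$, and let $E$ be its closure in $\ell_\infty(\Omega)$.

\begin{lemma}\label{E}
\begin{enumerate}[(i)]
\item For each $\phi\in E^*$, there is $\hat\phi\in\ell_1(\Omega)$ such that $\phi(u)=\langle\hat\phi,u\rangle:=\sum_{p\in\Omega}\hat\phi(p)u(p)$ for all $u\in E$. In particular, $\lim_k\phi(b^k_\beta)=\hat\phi(\beta)$ for all $\beta\in B$.
\item There is a Lipschitz isomorphism of $E$ onto $c_0(\Omega)$ which sends $0$ to $0$.
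\end{enumerate}
\end{lemma}

\subsection{Ladders}

A \emph{ladder} $\alpha$ consists of a point $y_\alpha\in\nn^\nn$, called its \emph{limit}, and of points $\beta_{\alpha,j}\in B$ and integers $k_{\alpha,j}\in\nn$, for $j\in\nn$. Writing
$$\sigma_{\alpha,j}=\beta_{\alpha,j}|_{k_{\alpha,j}}\qquad\text{and}\qquad b_{\alpha,j}=b^{k_{\alpha,j}}_{\beta_{\alpha,j}},$$
we require that the sequences $\sigma_{\alpha,j}$, $j\in\nn$, be pairwise incomparable, and that for all $j$,
$$y_\alpha|_j\preceq\sigma_{\alpha,j}\qquad\text{and}\qquad\mu(\supp b_{\alpha,j})\leqslant2^{-j-7}.$$
The functions $b_{\alpha,j}$, $j\in\nn$, are then disjointly supported. Hence
$$J_\alpha c=\sum_{j=1}^\infty c_jb_{\alpha,j}$$
defines a linear isometry $J_\alpha:\ell_\infty\to\ell_\infty(\Omega)$. Since $\mu(\supp J_\alpha c)\leqslant2^{-7}$, \eqref{R} gives
\begin{equation}\label{RJ}
\|RJ_\alpha c\|\leqslant\|c\|.
\end{equation}

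\begin{lemma}\label{ladders} There is a set $A$ of ladders with pairwise distinct limits and with the following property. For every uncountable $S\subset B$ and every $k\in\nn$, there is a countable $S_0\subset S$ such that uncountably many $\alpha\in A$ satisfy
$$\beta_{\alpha,j}\in S_0\quad\text{and}\quad k_{\alpha,j}\geqslant k\qquad\text{for all }j\in\nn.$$
\end{lemma}

We fix such a set $A$, and note that $|A|\leqslant\cc$. The next lemma provides a non-linear substitute for the sum of the operators $J_\alpha$. Its essential feature is the bound in $(ii)$.

\begin{lemma}\label{lambda} There is a map $\lambda:c_0(A,\ell_\infty)\to\ell_\infty(\Omega)$ such that
\begin{enumerate}[(i)]
\item $\lambda$ is $4$-Lipschitz and $\lambda(0)=0$,
\item $\mu(\supp\lambda(c))\leqslant2^{-6}$ for all $c$,
\item $\lambda(c)-\sum_\alpha J_\alpha c_\alpha\in E$ whenever $c=(c_\alpha)_{\alpha\in A}$ has only finitely many non-zero terms.
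\end{enumerate}
\end{lemma}

\section{The space $X$ and its Lipschitz structure}

Let $Y=c_0(A^{<\nn},\ell_\infty(\Omega))$, with the supremum norm $\|\cdot\|$. For $x=(x_s)_{s\in A^{<\nn}}\in Y$, put
$$(\Theta x)_s=\lambda\bigl((Rx_{s\cat\alpha})_{\alpha\in A}\bigr).$$
Since $\|(\Theta x)_s\|\leqslant16\sup_\alpha\|x_{s\cat\alpha}\|$, $\Theta$ maps $Y$ into $Y$. We define
$$X=\{x\in Y:x_s-(\Theta x)_s\in E\text{ for all }s\in A^{<\nn}\}.$$

\begin{proposition}\label{lip} The set $X$ is a closed linear subspace of $Y$, and it is Lipschitz isomorphic to $c_0(\cc)$.
\end{proposition}

\begin{proof} Let $\pi:\ell_\infty(\Omega)\to\ell_\infty(\Omega)/E$ be the quotient map. By Lemma \ref{lambda}, $\pi\circ\lambda$ is continuous and is linear on a dense subspace. It is therefore linear. Thus $X$ is the intersection of the kernels of the bounded linear maps $x\mapsto\pi(x_s-(\Theta x)_s)$.

Consider the equivalent norm $[x]=\sup_s\max\{\|x_s\|,8\|Rx_s\|\}$ on $Y$. Fix $x,x'\in Y$ and $s\in A^{<\nn}$, and let $d=(\Theta x)_s-(\Theta x')_s$. By Lemma \ref{lambda}$(i)$,
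$$\|d\|\leqslant4\sup_\alpha\|R(x_{s\cat\alpha}-x'_{s\cat\alpha})\|\leqslant[x-x']/2.$$
By Lemma \ref{lambda}$(ii)$, $\mu(\supp d)\leqslant2^{-5}$, so \eqref{R} gives $8\|Rd\|\leqslant\|d\|$. Hence $[\Theta x-\Theta x']\leqslant[x-x']/2$. By the contraction principle, $I-\Theta$ is a Lipschitz isomorphism of $Y$ onto itself. It carries $X$ onto $c_0(A^{<\nn},E)$. Applying Lemma \ref{E}$(ii)$ in each coordinate, we see that the latter space is Lipschitz isomorphic to $c_0(A^{<\nn}\times\Omega)$, and this index set has cardinality $\cc$.
\end{proof}

We next place a linear copy of $E$ in $X$ at each $s\in A^{<\nn}$. For $u\in\ell_\infty(\Omega)$, let $\iota_su\in Y$ have $s$-coordinate $u$ and all other coordinates zero. Define linear maps $L_s:\ell_\infty(\Omega)\to Y$ by
$$L_\varnothing u=\iota_\varnothing u,\qquad L_{s\cat\alpha}u=\iota_{s\cat\alpha}u+L_sJ_\alpha Ru.$$
The vector $L_su$ is supported on the initial segments of $s$. By \eqref{RJ} and induction on $|s|$,
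\begin{equation}\label{L}
\|u\|\leqslant\|L_su\|\leqslant\max\{\|u\|,\|Ru\|\}\leqslant4\|u\|.
\end{equation}

\begin{lemma}\label{lift} Let $s\in A^{<\nn}$.
\begin{enumerate}[(i)]
\item $L_s(E)\subset X$.
\item Let $f\in X^*$, let $\hat f\in\ell_1(\Omega)$ represent $f\circ L_s|_E$, and let $u\in Q$. Then
$$f(L_{s\cat\alpha}u)=\langle\hat f,J_\alpha Ru\rangle$$
for all but countably many $\alpha\in A$.
\end{enumerate}
\end{lemma}

\begin{proof} $(i)$ Let $u\in E$ and $x=L_su$. If $r\cat\alpha\preceq s$, then $x_r=J_\alpha Rx_{r\cat\alpha}$, and $x_{r\cat\alpha'}=0$ for $\alpha'\neq\alpha$. So $x_r-(\Theta x)_r\in E$ by Lemma \ref{lambda}$(iii)$. If $r$ is not a proper initial segment of $s$, then $(\Theta x)_r=0$ and $x_r\in\{0,u\}$.

$(ii)$ For $\alpha\in A$ and $n\in\nn$, consider the member of $X$ given by
$$d_{\alpha,n}=L_{s\cat\alpha}u-\sum_{j\leqslant n}(Ru)_jL_sb_{\alpha,j}=\iota_{s\cat\alpha}u+L_s\Bigl(\sum_{j>n}(Ru)_jb_{\alpha,j}\Bigr).$$
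The first expression shows that $\delta_\alpha:=f(L_{s\cat\alpha}u)-\langle\hat f,J_\alpha Ru\rangle=\lim_nf(d_{\alpha,n})$. The sum in the second expression is supported in $\Omega_{y_\alpha|_n}$. If $D\subset A$ is finite and $n$ is large, these sets are pairwise disjoint for $\alpha\in D$. By \eqref{L}, we then have $\|\sum_{\alpha\in D}\pm d_{\alpha,n}\|\leqslant16$ for every choice of signs. Therefore $\sum_{\alpha\in A}|\delta_\alpha|\leqslant16\|f\|$.
\end{proof}

\section{Convex functions and obstacles}

In this section, $W$ is a Banach space which has $X$ as a subspace, and $F:W\to\rr$ is a convex, $1$-Lipschitz function such that $F(x)\to\infty$ as $\|x\|\to\infty$ with $x\in X$. We write $\partial F(w)$ for the subdifferential of $F$ at $w$, which is a non-empty subset of the unit ball of $W^*$.

A \emph{cell centered at} $w\in W$ is a set of the form
$$V(w,\Phi,\delta)=\{w'\in W:F(w')\leqslant F(w)+\delta\text{ and }|f(w'-w)|\leqslant\delta\text{ for all }f\in\Phi\},$$
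where $\Phi\subset W^*$ is finite and $\delta>0$. Cells are norm closed. The intersection of two cells centered at $w$ contains a third one. If $w'\in V(w,\Phi,\delta/2)$, then $V(w',\Phi,\delta/2)\subset V(w,\Phi,\delta)$.

We say $\oo\subset W$ is an \emph{obstacle} if it has the following two properties.
\begin{enumerate}
\item[(O1)] Each point of $\oo$ is the center of a cell contained in $\oo$.
\item[(O2)] For every $w\in W$, every isomorphic embedding $U:c_0\to X$, and every $\eta>0$, there are $w'\in W$ and a finitely supported $v\in c_0$ with $\|v\|\leqslant1$ such that
$$\|w'-w-Uv\|<\eta,\qquad F(w')<F(w)+\eta,$$
and either $w'\in\oo$ or some coordinate of $v$ equals $1$.
\end{enumerate}
Thus one can raise a coordinate to $1$ at almost no cost, unless one runs into $\oo$ on the way. By a small perturbation, $v$ in (O2) can be taken to have rational coordinates. All of our results on renormings rest on the following Baire type theorem.

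\begin{theorem}\label{baire} If $\oo_1\supset\oo_2\supset\ldots$ are obstacles, then $\bigcap_m\oo_m$ meets every cell.
\end{theorem}

For $w\in W$, $s\in A^{<\nn}$, and $t>0$, we say the triple $(w,s,t)$ is \emph{costly} if
$$\inf\{F(w+tL_su):u\in Q\text{ is full}\}>F(w).$$
When $s$ is fixed and $f\in W^*$, $\hat f\in\ell_1(\Omega)$ will denote the representation of $f\circ L_s|_E$. The first step produces costly triples at the next level.

\begin{lemma}\label{amplify} Fix $w\in W$, $s\in A^{<\nn}$, $t,\ee>0$, and an uncountable $S\subset B$. Suppose that for each $\beta\in S$ there is a continuous affine function $a_\beta\leqslant F$, with linear part $f_\beta$, such that
$$a_\beta(w)+t\hat f_\beta(\beta)\geqslant F(w)+\ee.$$
Then $(w,s\cat\alpha,t/2)$ is costly for some $\alpha\in A$.
\end{lemma}

\begin{proof} Since $a_\beta(w)\leqslant F(w)$, we have $\hat f_\beta(\beta)>0$. Let $\delta=\ee/(4t)$. For $\beta\in S$, choose a finite set $P_\beta\subset\Omega$ containing $\beta$ such that $\sum_{p\notin P_\beta}|\hat f_\beta(p)|\leqslant\delta$. After passing to an uncountable subset of $S$, there is $k$ such that $P_\beta\cap T\subset\bigcup_{|\sigma|<k}T_\sigma$ for all $\beta\in S$. By the $\Delta$-system lemma, we may also assume that all intersections $P_\beta\cap P_{\beta'}$, $\beta\neq\beta'$, are the same finite set. After removing this set from $S$, we have $\beta'\notin P_\beta$ for distinct $\beta,\beta'\in S$.

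Let $S_0\subset S$ be given by Lemma \ref{ladders} for $S$ and $k$. Since $S_0$ and $Q$ are countable, Lemma \ref{lift}$(ii)$ lets us choose $\alpha\in A$ such that $\beta_{\alpha,j}\in S_0$ and $k_{\alpha,j}\geqslant k$ for all $j$, and
$$f_\beta(L_{s\cat\alpha}u)=\langle\hat f_\beta,J_\alpha Ru\rangle\qquad\text{for all }\beta\in S_0,\ u\in Q.$$

Let $u$ be full. Fix $j$ with $(Ru)_j\geqslant2$ and put $\beta=\beta_{\alpha,j}$. The function $J_\alpha Ru$ has norm at most $4$ and takes the value $(Ru)_j$ at $\beta$. Its support lies in $S_0\cup\bigcup_{|\sigma|\geqslant k}T_\sigma$, so it vanishes on $P_\beta\setminus\{\beta\}$. Hence $f_\beta(L_{s\cat\alpha}u)\geqslant2\hat f_\beta(\beta)-4\delta$, and
$$F\Bigl(w+\frac t2L_{s\cat\alpha}u\Bigr)\geqslant a_\beta(w)+t\hat f_\beta(\beta)-2t\delta\geqslant F(w)+\frac\ee2.\qedhere$$
\end{proof}

\begin{proposition}\label{step} Let $\oo_1\supset\oo_2\supset\ldots$ be obstacles, let $(w,s,t)$ be costly, and let $V$ be a cell centered at $w$ which is disjoint from $\bigcap_k\oo_k$. Then for each $m\in\nn$, there are a costly triple $(w',s',t/2)$ with $\|w'-w\|\leqslant5t$ and a cell $V'\subset V\cap\oo_m$ centered at $w'$.
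\end{proposition}

\begin{proof} Fix $\ee>0$ such that $F(w+tL_su)\geqslant F(w)+\ee$ for all full $u$, and let $\eta=\min\{t,\ee/4\}$. Shrinking $V$, we may assume that $F\leqslant F(w)+\ee/2$ on $V$. Since $F$ is $1$-Lipschitz, \eqref{full} shows that
\begin{equation}\label{thin}
\text{if }u\in Q\text{ and }\operatorname{dist}(w+tL_su,V)\leqslant\eta,\text{ then }\mu(\{u=1\})<1/2.
\end{equation}

\emph{Step $1$: A dyadic tree of cells.} We construct a tree $\mathcal T\subset\Sigma$ in which every node has two immediate successors, points $w_\sigma\in W$, and cells $V_\sigma=V(w_\sigma,\Phi_\sigma,\delta_\sigma)$, $\sigma\in\mathcal T$. We begin with $w_\varnothing=w$ and $V_\varnothing=V$. If $\tau\in\mathcal T$ is an immediate successor of $\sigma$ and $|\tau|=k$, we require that
\begin{enumerate}[(a)]
\item $V_\tau\subset V_\sigma\cap\oo_k$,
\item $\|w_\tau-w_\sigma-tL_sv_\tau\|\leqslant2^{-k}\eta$,
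\item $\mu(\supp v_\tau)\leqslant\mu(\{v_\tau=1\})+2^{-k}$.
\end{enumerate}

Suppose the construction has reached $\sigma$, where $|\sigma|=k-1$. Choose $N\geqslant2^k$ such that
$$t\sum_{n\geqslant N}\sum_{p\in T_{\sigma,n}}|\hat f(p)|\leqslant\delta_\sigma/4\qquad\text{for all }f\in\Phi_\sigma.$$
Choose $N'$ with $\sum_{n=N}^{N'}1/n\geqslant1/2$. Choose $\eta'>0$ such that $N'\eta'\leqslant\min\{2^{-k}\eta,\delta_\sigma/2\}$ and $N'\eta'\|f\|\leqslant\delta_\sigma/4$ for all $f\in\Phi_\sigma$. Starting from $w_\sigma$, apply (O2) for $\oo_k$ successively for $n=N,\ldots,N'$, each time at the point last obtained, with tolerance $\eta'$ and with $U=tL_s|_{c_0(T_{\sigma,n})}$. Stop early if the point obtained lies in $\oo_k$. Let $\tilde w$ be the final point, and let $v\in Q$ be the sum of the rational vectors supplied by (O2). Then
$$\|\tilde w-w_\sigma-tL_sv\|\leqslant2^{-k}\eta\qquad\text{and}\qquad\tilde w\in V(w_\sigma,\Phi_\sigma,\delta_\sigma/2)\subset V.$$
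Together with (b) for the earlier nodes, this gives $\|\tilde w-w-tL_s(u_\sigma+v)\|\leqslant\eta$.

If $\tilde w\notin\oo_k$, then $v$ takes the value $1$ in each of the rows $T_{\sigma,N},\ldots,T_{\sigma,N'}$. As $u_\sigma$ vanishes on $T_\sigma$, this contradicts \eqref{thin} for $u=u_\sigma+v$. Thus $\tilde w\in\oo_k$, and by (O1) there is a cell $\tilde V\subset V_\sigma\cap\oo_k$ centered at $\tilde w$. The vector $v$ takes the value $1$ in every row that was used, except perhaps the last, whose weight is at most $2^{-k}$. Finally, there are two values of $i$ with $v_{\sigma\cat i}=v$. We add the two nodes $\tau=\sigma\cat i$ to $\mathcal T$, with $w_\tau=\tilde w$ and $V_\tau=\tilde V$. Then (a), (b), and (c) hold.

\emph{Step $2$: Limits along branches.} The tree $\mathcal T$ has $\cc$ infinite branches. Let $\beta$ be one of them. By (b), the vectors $z_k=w_{\beta|_k}-w-tL_su_{\beta|_k}$ have norm at most $\eta$ and converge to some $z$. By (c) and \eqref{thin},
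$$\sum_{l=1}^k\mu(\supp v_{\beta|_l})\leqslant\mu(\{u_{\beta|_k}=1\})+1<2$$
for all $k$, so $\beta\in B$. Put $w_\beta=w+tL_sb^0_\beta+z$. Then $w_\beta-w_{\beta|_k}=tL_sb^k_\beta+z-z_k$, and Lemma \ref{E}$(i)$ gives
\begin{equation}\label{jump}
\lim_kf(w_\beta-w_{\beta|_k})=t\hat f(\beta)\qquad\text{for all }f\in W^*.
\end{equation}

Let $S_1$ be the set of branches $\beta$ of $\mathcal T$ such that $\hat f(\beta)=0$ for all $f\in\bigcup_{\sigma\in\mathcal T}\Phi_\sigma$. Only countably many branches are excluded. Let $\beta\in S_1$. By (a), $\bigcap_kV_{\beta|_k}\subset V\cap\bigcap_k\oo_k=\varnothing$, so $w_\beta\notin V_{\beta|_k}$ for some $k$. On the other hand, $w_{\beta|_l}\in V_{\beta|_k}$ for all $l\geqslant k$. By \eqref{jump}, $w_\beta$ satisfies the linear inequalities in the definition of $V_{\beta|_k}$. It must therefore violate the remaining one, and so
\begin{equation}\label{gap}
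F(w_\beta)>\limsup_lF(w_{\beta|_l}).
\end{equation}

\emph{Step $3$: Passing to the next level.} For $\beta\in S_1$, choose $f_\beta\in\partial F(w_\beta)$ and let $a_\beta=F(w_\beta)+f_\beta(\,\cdot\,-w_\beta)$. Then $a_\beta\leqslant F$, and by \eqref{jump},
$$\lim_l\bigl(a_\beta(w_{\beta|_l})+t\hat f_\beta(\beta)\bigr)=F(w_\beta).$$
By \eqref{gap}, there are $l\geqslant m$ and a rational $\ee'>0$ such that, with $\sigma=\beta|_l$,
$$a_\beta(w_\sigma)+t\hat f_\beta(\beta)\geqslant F(w_\sigma)+\ee'.$$
One pair $(\sigma,\ee')$ serves for uncountably many $\beta$. By Lemma \ref{amplify}, $(w_\sigma,s\cat\alpha,t/2)$ is costly for some $\alpha$. Moreover, $V_\sigma\subset V\cap\oo_m$, and $\|w_\sigma-w\|\leqslant4t+\eta\leqslant5t$ by \eqref{L}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{baire}] Suppose that a cell $V_0$, centered at $w_0$, misses $\bigcap_m\oo_m$. For full $u$, we have $\|L_\varnothing u\|\geqslant1/2$ and $F(w_0+tL_\varnothing u)\geqslant F(tL_\varnothing u)-\|w_0\|$. Hence $(w_0,\varnothing,t)$ is costly for some large $t$. Repeated use of Proposition \ref{step} gives costly triples $(w_m,s_m,2^{-m}t)$ and cells $V_m\subset V_{m-1}\cap\oo_m$ centered at $w_m$, with $\|w_m-w_{m-1}\|\leqslant5\cdot2^{1-m}t$. The sequence $(w_m)$ converges in norm. Since cells are closed, its limit lies in $\bigcap_mV_m\subset V_0\cap\bigcap_m\oo_m$, which is impossible.
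\end{proof}

\section{Smooth and polyhedral renormings}\label{sec:renorm}

Let $|\cdot|$ be an equivalent norm on $X$. In proving Theorems \ref{smooth} and \ref{poly}, we may multiply it by a small constant and assume that $|\cdot|\leqslant\|\cdot\|$.

\subsection{Smooth norms}

In this subsection, we take $W=X$ and $F=|\cdot|$. Let
$$\Delta(x,h)=F(x+h)+F(x-h)-2F(x).$$
As a function of $h$, this is convex, even, $2$-Lipschitz, and zero at $0$. Fix $\varrho$ as in Theorem \ref{smooth}. Let $\oo_m$ be the set of $x\in X$ for which there are $0<r<1/m$ and an $m$-dimensional subspace $H$ of $X$ such that $\Delta(x,h)>m\varrho(r)$ for all $h\in H$ with $\|h\|=r$. These sets decrease with $m$.

\begin{proposition}\label{ob1} Each $\oo_m$ is an obstacle.
\end{proposition}

\begin{proof} Let $r$ and $H$ witness that $x\in\oo_m$. By compactness, there is $\delta>0$ such that $\Delta(x,h)\geqslant m\varrho(r)+7\delta$ on the sphere of radius $r$ in $H$. Take a finite $\delta$-net of this sphere. Let $\Phi$ contain one member of $\partial F(x+h)$ and one of $\partial F(x-h)$ for each $h$ in the net. If $x'\in V(x,\Phi,\delta)$ and $h$ is in the net, then $F(x'\pm h)\geqslant F(x\pm h)-\delta$, so $\Delta(x',h)\geqslant\Delta(x,h)-4\delta$. Hence $\Delta(x',h)\geqslant m\varrho(r)+\delta$ on the whole sphere. This proves (O1).

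For (O2), fix $x\in X$, an isomorphic embedding $U:c_0\to X$, and $\eta>0$. Choose $d\in\nn$ so large that $r=\|U\|/d$ satisfies $r<1/m$ and $dm\varrho(r)<\eta/2$. Choose $P\in\nn$ with $\|U\|/P<\eta/2$. For $i=0,1,\ldots$, we construct a finitely supported $v_i\in c_0$ and a set $I_i\subset\nn$ such that
$$|I_i|=(mP)^{d-i},\qquad\|v_i\|\leqslant i/d,\qquad v_i=i/d\text{ on }I_i,\qquad F(x+Uv_i)\leqslant F(x)+i\eta_0,$$
where $\eta_0=\|U\|/(dP)+m\varrho(r)<\eta/d$. We begin with $v_0=0$. If $i=d$ or $x_i:=x+Uv_i\in\oo_m$, we stop, and (O2) holds with $w'=x_i$ and $v=v_i$.

Otherwise, choose $f\in\partial F(x_i)$. Since $\sum_n|f(Ue_n)|\leqslant\|U\|$, there is $I\subset I_i$ with $|I|=|I_i|/P$ and $\sum_{n\in I}|f(Ue_n)|\leqslant\|U\|/P$. Split $I$ into $m$ parts of equal size, and let $H_0\subset c_0$ be the span of their indicators. As $x_i\notin\oo_m$ and $\dim U(H_0)=m$, there is $a\in H_0$ with $\|Ua\|=r$ and $\Delta(x_i,Ua)\leqslant m\varrho(r)$. Then $\|a\|\geqslant1/d$. Multiply $a$ by a scalar in $[-1,1]$ so that $\|a\|=1/d$ and $a=1/d$ on one of the $m$ parts, which we call $I_{i+1}$. This does not increase $\Delta(x_i,Ua)$. Since $F(x_i-Ua)\geqslant F(x_i)-f(Ua)$,
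$$F(x_i+Ua)\leqslant F(x_i)+f(Ua)+m\varrho(r)\leqslant F(x_i)+\eta_0.$$
We put $v_{i+1}=v_i+a$ and continue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}] Choose $x_0\in X$ and $f\in X^*$ with $f(x_0)=2$. The cell $V(x_0,\{f\},1)$ does not contain $0$. By Theorem \ref{baire} and Proposition \ref{ob1}, it contains a point of $\bigcap_m\oo_m$.
\end{proof}

\subsection{Polyhedral norms}

We now take $W=X\oplus_1X$ and identify $X$ with $X\times\{0\}$. For $w=(x,h)\in W$, put
$$\varphi_w(r)=|x+rh|\quad(0\leqslant r\leqslant1),\qquad F(w)=\int_0^1\varphi_w(r)\,dr.$$
Then $F$ is convex and $1$-Lipschitz, and $F(x,0)=|x|$.

Let $\pp_n$ be the set of continuous functions on $[0,1]$ which are affine on each interval of some partition into at most $n$ intervals. We note that $\pp_n$ is closed in $C[0,1]$ for the $L_1$ norm. Indeed, given a convergent sequence in $\pp_n$, we may assume that the points of the partitions converge. The limit function is then affine between consecutive limits of these points. In this subsection, we let
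$$\oo_m=\{w\in W:\varphi_w\notin\pp_m\}.$$

\begin{lemma}\label{kink} Let $w=(x,h)\in W$ and suppose $n$ is the least integer with $\varphi_w\in\pp_n$. Let $(x_i)$ be weakly null in $X$ and let $\eta>0$. Then there are $i\in\nn$, $c\in[0,1]$, and $d\in(-\eta,\eta)$ such that $w'=(x+cx_i,h+dx_i)$ satisfies $F(w')<F(w)+\eta$, and either $c=1$ or $\varphi_{w'}\notin\pp_n$.
\end{lemma}

\begin{proof} Write $\varphi=\varphi_w$. Passing to a subsequence, we may assume that $|x+rh+cx_i|$ converges to a continuous convex function $\Psi(r,c)$, uniformly on bounded subsets of $[0,1]\times\rr$. Since $(x_i)$ is weakly null, $\Psi(r,c)\geqslant\Psi(r,0)=\varphi(r)$. Let $\psi_{c,d}(r)=\Psi(r,c+dr)$. This is the uniform limit of the functions $\varphi_{(x+cx_i,h+dx_i)}$.

Let $\bar c$ be the largest $c\in[0,1]$ with $\psi_{c,0}=\varphi$. If $\bar c=1$, we take $c=1$, $d=0$, and $i$ large. Assume $\bar c<1$. As $\pp_n$ is closed, it is enough to find pairs $(c,d)$ arbitrarily close to $(\bar c,0)$ with $c\geqslant\bar c$ and $\psi_{c,d}\notin\pp_n$. Suppose instead that $\psi_{c,d}\in\pp_n$ for all $(c,d)$ near $(\bar c,0)$ with $c\geqslant\bar c$.

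For $1\leqslant l\leqslant n$, choose an interval $I_l=[r_l-2\delta,r_l+2\delta]$, $\delta>0$, in the interior of the $l$-th interval on which $\varphi$ is affine. A member of $\pp_n$ which is uniformly close to $\varphi$ has a corner near each of the $n-1$ corners of $\varphi$, and hence has no others. It is therefore affine on each $I_l$. In particular, for all small $d>0$, the function
$$\psi_{\bar c+dr_l,-d}(r)-\varphi(r)=\Psi(r,\bar c+d(r_l-r))-\varphi(r)$$
is affine on $I_l$. It is non-negative and vanishes at $r_l$, so it vanishes on $I_l$. Consequently, if $c>\bar c$ is close enough to $\bar c$, then $\Psi(r,c)=\varphi(r)$ for all $l$ and all $r\in[r_l-2\delta,r_l-\delta]$. Thus the convex function $\psi_{c,0}\in\pp_n$ agrees on an interval with each of the $n$ distinct affine pieces of $\varphi$. It must be the maximum of these $n$ affine functions, which is $\varphi$. This contradicts the maximality of $\bar c$.
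\end{proof}

\begin{proposition}\label{ob2} Each $\oo_m$ is an obstacle.
\end{proposition}

\begin{proof} Let $w=(x,h)\in\oo_m$. Choose $\delta>0$ such that the $L_1$ distance from $\varphi_w$ to $\pp_m$ exceeds $7\delta$. Choose $f_1,\ldots,f_k\in X^*$, each dominated by $|\cdot|$, such that $\max_if_i(x+rh)\geqslant\varphi_w(r)-\delta$ on $[0,1]$. Let $\Phi\subset W^*$ consist of the functionals $(f_i,0)$ and $(0,f_i)$. If $w'\in V(w,\Phi,\delta)$, then $\varphi_{w'}-\varphi_w\geqslant-3\delta$ and $\int_0^1(\varphi_{w'}-\varphi_w)\leqslant\delta$. Hence $\|\varphi_{w'}-\varphi_w\|_{L_1}\leqslant7\delta$ and $w'\in\oo_m$. This proves (O1).

For (O2), fix $w$, $U$, and $\eta$. If $w\in\oo_m$, take $w'=w$ and $v=0$. Otherwise, apply Lemma \ref{kink} repeatedly, with tolerance $\eta/(m(1+\|U\|))$, each time to a tail of $(Ue_i)$ beyond the indices already used. Stop when $c=1$ or when the point obtained lies in $\oo_m$. Each application with $c\neq1$ increases the number of affine pieces, so we stop after at most $m$ of them. If the $l$-th application gives $i_l$, $c_l$, and $d_l$, then the final point is
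$$w'=w+(Uv,0)+\Bigl(0,\sum_ld_lUe_{i_l}\Bigr),\qquad\text{where }v=\sum_lc_le_{i_l}.$$
This $w'$ and $v$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}] By Theorem \ref{baire} and Proposition \ref{ob2}, there is $w=(x,h)$ such that $\varphi_w\notin\pp_m$ for every $m$.
\end{proof}

\subsection{Consequences}

A norm is \emph{polyhedral} if the unit ball of each finite dimensional subspace is a polytope. It \emph{depends locally on finitely many coordinates} if near each non-zero point it is a function of finitely many continuous linear functionals. Of a \emph{twice G\^ateaux differentiable} norm we use only that $t\mapsto|x+th|$ is twice differentiable at $0$ for all $x\neq0$ and all $h$.

\begin{proof}[Proof of Theorem \ref{main}] By Proposition \ref{lip}, $X$ is Lipschitz isomorphic to $c_0(\cc)$. Let $|\cdot|$ be an equivalent norm, and let $x$ be given by Theorem \ref{smooth} for $\varrho(r)=r^2$. Write $\Delta(x,h)=|x+h|+|x-h|-2|x|$.

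$(i)$ If $|\cdot|$ were twice G\^ateaux differentiable, then $h\mapsto\sup_{0<t\leqslant1}\Delta(x,th)/t^2$ would be finite on $X$. This function is convex, even, and lower semicontinuous, so by Baire's theorem it would be bounded near $0$. This would give $\Delta(x,h)=O(\|h\|^2)$ as $h\to0$, contrary to the choice of $x$.

$(ii)$ Suppose that near $x$, the norm is a function of $f_1,\ldots,f_n\in X^*$. Then $\Delta(x,h)=0$ for all small $h\in\bigcap_i\ker f_i$. Every subspace of dimension greater than $n$ meets this intersection non-trivially, and we again contradict the choice of $x$.

$(iii)$ On a finite dimensional subspace, a polyhedral norm is the maximum of finitely many linear functionals. It is therefore piecewise affine on each segment, which Theorem \ref{poly} rules out.
\end{proof}

Recall that the modulus of asymptotic uniform smoothness of a space $Z$ is
$$\overline\rho_Z(t)=\sup_{z\in S_Z}\ \inf_{\dim Z/Z_0<\infty}\ \sup_{h\in S_{Z_0}}\|z+th\|-1,$$
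and that its norm is \emph{asymptotically uniformly flat} if $\overline\rho_Z(t)=0$ for some $t>0$.

\begin{proof}[Proof of Corollary \ref{flat}] A space which is Lipschitz isomorphic to an asymptotically uniformly smooth space $Z$ has an equivalent norm whose modulus is at most $C\overline\rho_Z(Ct)$ for some $C$ (\cite{GKL}; see \cite[Section 3.3]{GLZ}). Taking $Z=c_0(\cc)$ gives the first assertion.

By a back and forth argument, each separable subspace of $X$ lies in a closed subspace $X_0$ which the Lipschitz isomorphism maps onto $c_0(\Gamma_0)$, for some countably infinite $\Gamma_0$. By \cite{GKL}, $X_0$ is isomorphic to $c_0$. In particular, all separable subspaces of $X$ have Szlenk index at most $\omega$. Countable bounds on the Szlenk index are separably determined \cite{L2}, and a space with countable Szlenk index has an equivalent Fr\'echet differentiable norm (\cite{L1}, \cite{L2}). Hence $X$ has such a norm.

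Finally, if $K^{(\omega_1)}=\varnothing$, then $C(K)$ has an equivalent $C^\infty$ smooth norm \cite{H}, and so does each of its subspaces. The last assertion now follows from Theorem \ref{main}.
\end{proof}

\begin{rem}\upshape Convexity is essential in the proof of Theorem \ref{baire}, and we make no claim about smooth bump functions on $X$. Under the continuum hypothesis, $X$ has density $\aleph_1$, which is the least possible by \cite{GKL}. We do not know whether there is an example of density $\aleph_1$ in ZFC.
\end{rem}

\section{Proofs of the technical lemmas}\label{sec:tech}

It remains to prove the three lemmas of Section \ref{sec:prelim}. For a bounded family $(a_i)$ of real numbers, let
$$M_i(a_i)=\sup_ia_i^+-\sup_ia_i^-.$$
This operation is $2$-Lipschitz for the supremum norm. It satisfies $M_i(ta_i)=tM_i(a_i)$ for all $t\in\rr$, and it equals $\sum_ia_i$ when at most one $a_i$ is non-zero. We apply it to families of functions pointwise.

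We claim that
\begin{equation}\label{M}
M_i(u_i)\in E_0\qquad\text{for every finite family }(u_i)\subset E_0.
\end{equation}
Indeed, there are finite sets $P\subset B$ and $G\subset T$ such that on $\Omega\setminus G$, the functions $b^0_\beta$, $\beta\in P$, have disjoint supports and $u_i=\sum_{\beta\in P}u_i(\beta)b^0_\beta$ for each $i$. By homogeneity, $M_i(u_i)=\sum_{\beta\in P}M_i(u_i(\beta))b^0_\beta$ on $\Omega\setminus G$, which gives \eqref{M}.

\begin{proof}[Proof of Lemma \ref{E}] $(i)$ For $p\in T$, let $\hat\phi(p)=\phi(e_p)$, so that $\sum_{p\in T}|\hat\phi(p)|\leqslant\|\phi\|$. For $\beta\in B$, the identity $b^0_\beta=u_{\beta|_k}+b^k_\beta$ shows that $\hat\phi(\beta):=\lim_k\phi(b^k_\beta)$ exists and that $\phi(b^0_\beta)=\sum_{p\in\Omega}\hat\phi(p)b^0_\beta(p)$. For finitely many distinct $\beta$ and large $k$, the functions $b^k_\beta$ are disjointly supported. Hence $\sum_{\beta\in B}|\hat\phi(\beta)|\leqslant\|\phi\|$. Thus $\hat\phi\in\ell_1(\Omega)$ represents $\phi$ on $E_0$, and therefore on $E$.

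$(ii)$ Define $\kappa:c_0(B)\to\ell_\infty(\Omega)$ by $\kappa(c)=M_\beta(c_\beta b^0_\beta)$. This map is $2$-Lipschitz, $\kappa(0)=0$, and $\kappa(c)|_B=c$. By \eqref{M} and continuity, it takes values in $E$. A member of $E_0$ which vanishes on $B$ is finitely supported. Hence $u-\kappa(u|_B)\in c_0(T)$ for $u\in E_0$, and by continuity for $u\in E$. The map $u\mapsto(u-\kappa(u|_B),u|_B)$ from $E$ to $c_0(T)\oplus_\infty c_0(B)$ is Lipschitz, and it has the Lipschitz inverse $(v,c)\mapsto v+\kappa(c)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ladders}] Give $\nn^\nn$ its product topology. Consider the pairs $(S_0,k)$ such that $k\in\nn$ and $S_0$ is a countable subset of $B$ whose closure in $\nn^\nn$ is uncountable, and hence of cardinality $\cc$. List these pairs as $(S^\xi,k^\xi)_{\xi<\cc}$, each one $\cc$ times. We choose one ladder for each $\xi<\cc$ by recursion.

At stage $\xi$, choose $y\in\overline{S^\xi}\setminus S^\xi$ different from all limits chosen earlier. Choose $\beta_j\in S^\xi$, $j\in\nn$, such that the lengths $n_j$ of the longest common initial segments of $\beta_j$ and $y$ satisfy $1\leqslant n_1<n_2<\ldots$. Then choose $k_j>\max\{n_j,k^\xi\}$ so large that $\mu(\supp b^{k_j}_{\beta_j})\leqslant2^{-j-7}$. Since $n_j\geqslant j$, we have $y|_j\preceq\beta_j|_{k_j}$. If $i<j$, then $\beta_i|_{k_i}$ and $\beta_j|_{k_j}$ differ in position $n_i+1$. These data therefore form a ladder with limit $y$.

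Let $A$ be the set of ladders so chosen. Given an uncountable $S\subset B$ and $k\in\nn$, let $S_0$ be a countable dense subset of $S$. The pair $(S_0,k)$ occurs $\cc$ times in the list, and the corresponding ladders have the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lambda}] For $c\in c_0(A,\ell_\infty)$ and $j\in\nn$, let
$$\theta_j(c)=\inf_{D\subset A,\ |D|\leqslant j}\ \sup_{\alpha\notin D}\|c_\alpha\|.$$
The function $\theta_j$ is $1$-Lipschitz, and at most $j$ ladders $\alpha$ satisfy $\|c_\alpha\|>\theta_j(c)$. Define
$$\tilde c_\alpha(j)=\sgn(c_\alpha(j))\bigl(|c_\alpha(j)|-\theta_j(c)\bigr)^+,\qquad\lambda(c)=M_\alpha(J_\alpha\tilde c_\alpha).$$

$(i)$ The maps $c\mapsto\tilde c$ and $M$ are $2$-Lipschitz and preserve $0$, and each $J_\alpha$ is an isometry.

$(ii)$ For each $j$, at most $j$ ladders $\alpha$ have $\tilde c_\alpha(j)\neq0$. The support of $\lambda(c)$ is covered by the supports of the corresponding functions $b_{\alpha,j}$. Hence
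$$\mu(\supp\lambda(c))\leqslant\sum_{j=1}^\infty j2^{-j-7}=2^{-6}.$$

$(iii)$ We first show that if $\alpha\neq\alpha'$, then the supports of $b_{\alpha,j}$ and $b_{\alpha',j'}$ meet for only finitely many pairs $(j,j')$. If they meet, then $\supp b_{\alpha,j}$ meets $\Omega_{\sigma_{\alpha',j'}}$, which forces $\sigma_{\alpha',j'}\preceq\beta_{\alpha,j}$. For a given $j$, this holds for at most one $j'$, by incomparability. Likewise, a given $j'$ is paired with at most one $j$. Finally, if $y_\alpha|_l\neq y_{\alpha'}|_l$, then the supports are disjoint whenever $j,j'\geqslant l$.

Now suppose that $D=\{\alpha:c_\alpha\neq0\}$ is finite. Then $\theta_j(c)=0$ for $j\geqslant|D|$, so $J_\alpha\tilde c_\alpha-J_\alpha c_\alpha\in E_0$ for each $\alpha$. Choose $n$ such that for distinct $\alpha,\alpha'\in D$, the supports of $b_{\alpha,j}$ and $b_{\alpha',j'}$ are disjoint unless $j,j'\leqslant n$. Let $u_\alpha=\sum_{j\leqslant n}\tilde c_\alpha(j)b_{\alpha,j}\in E_0$. Then
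$$\lambda(c)-\sum_{\alpha\in D}J_\alpha\tilde c_\alpha=M_{\alpha\in D}(u_\alpha)-\sum_{\alpha\in D}u_\alpha.$$
To see this, note that both sides vanish on $\supp b_{\alpha,j}$ when $\alpha\in D$ and $j>n$, while $J_\alpha\tilde c_\alpha=u_\alpha$ at all other points. By \eqref{M}, the right side belongs to $E_0$, and $(iii)$ follows.
\end{proof}

\end{document}
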